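\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\newcommand{\erf}{\mathop{\mathrm{erf}}}
\newcommand{\Prob}{\mathop{\mathrm{Prob}}}

\title{\bf Higher codimension braneworlds from general conical intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We obtain in closed form the matching conditions of Lovelock gravity at a timelike intersection of any number of branes, in any codimension and with arbitrary intersection angles, deficit angles and extrinsic curvatures. We prove that they are the zero thickness limit of the field equations, and that this limit is the same for all cores that obey certain scaling bounds. The same method solves the problem for an isolated conical brane with arbitrary cross section and core topology. As an application we construct exact solutions with a flat 3-brane of any codimension, in which the bulk contains only a cosmological constant and every brane carries only a positive tension.
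\end{abstract}

\section{Introduction}

In most models with extra dimensions a brane is treated as an object of zero thickness. This is useful only if the relation between the energy-momentum of the brane and the geometry around it does not depend on what the brane is made of. Whether that is so depends on the codimension. For a hypersurface the relation is given by the Israel conditions \cite{Israel} and by their extension to Lovelock gravity \cite{Lovelock,Myers} (see \cite{Bueno} for a recent discussion). In codimension 2 the brane sits at the tip of a cone. Lovelock terms then induce gravity on its worldvolume \cite{FS,Bostock}, but Geroch and Traschen showed that, already in Einstein gravity, different smoothings of one cone can give different sources \cite{GT}.

Higher codimension has been reached in two ways. The first uses intersections. Extending an observation of \cite{Lee}, Navarro and Santiago \cite{NS} showed that the Lovelock terms multiply the delta functions of codimension 1 and 2 branes, and so produce a source where the branes meet. Their branes are orthogonal, the extrinsic curvature vanishes along the conical directions, and the deltas are multiplied formally. They give a general formula only when all the branes have codimension 2. Gravanis and Willison treated general intersections of hypersurfaces \cite{GW1,GW2} and their smoothing \cite{GW3}, and codimension 2 joints were studied in \cite{Cano}. Gravanis and Willison exclude deficit angles, for which they do not expect a unique thin limit \cite{GW2}. This is a strong restriction. Without deficit angles the Lovelock term of order $p$ reaches only codimension $p$, so a 3-brane can have at most three transverse dimensions.

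The second way uses isolated cones. Charmousis and Zegers \cite{CZ} obtained matching conditions for a brane whose transverse section is a disk, by selecting the terms in the field equations that are insensitive to the core. Zegers \cite{Zegers} treated the cones $\RR^4/\Gamma$. Kastikainen \cite{Kast} computed the action of spherically symmetric cones of even codimension, and left open the case with extrinsic curvature, which in codimension 2 was studied in \cite{FPS}.

There is also relevant work in Riemannian geometry, where the Lovelock actions are called Lipschitz--Killing curvatures. They are known for polyhedra \cite{AW,CMS}, they can be written as Gaussian averages on stratified spaces \cite{AT}, and Bernig has computed their variation for subanalytic sets \cite{Bernig}. A distributional Einstein tensor for piecewise smooth metrics is given in \cite{GN}. These works assign a curvature directly to the singular space, whereas we need the limit of the field equations for a general thick configuration. The closest theorem of this kind that we know is due to Christiansen \cite{Chr}. It concerns the scalar curvature of a piecewise flat metric smoothed by convolution, where nothing survives beyond codimension 2.

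In this paper we compute the thin limit of every Lovelock tensor at a general intersection, deficit angles included. We assume no symmetry. The main condition on the core is that the Christoffel symbols with a lower index along the branes stay bounded. We find that the Lovelock tensor then reduces, across the core, to the Mathai--Quillen form \cite{MQ} of the transverse space, with the extrinsic curvature in the role of the section. The integral of this form does not depend on the core and can be evaluated. The result is given in Eqs.~(\ref{Z}) and (\ref{main}) for intersections and in Eq.~(\ref{Ziso}) for isolated cones. In section 3 we use it to build exact solutions.

\section{Thin limits and matching conditions in Lovelock gravity}

We work in $D$ dimensions with mostly plus signature, so some signs differ from those of \cite{NS}. The field equations are
\be
\G^{AB}\equiv\sum_{p=0}^{[(D-1)/2]}\alpha_pG_{(p)}^{AB}=T^{AB},
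\ee
where
\be
G_{(p)}{}^A{}_B=-\frac{1}{2^{p+1}}\,
\delta^{AA_1\ldots A_{2p}}_{BB_1\ldots B_{2p}}
R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2p-1}B_{2p}}{}_{A_{2p-1}A_{2p}} .
\ee

It is convenient to use double forms, with the product $(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. Those of type $(k,k)$ will be said to have degree $k$. They form a commutative algebra, and $[\omega]_k$ or $\omega_k$ denotes the part of degree $k$. Elements of positive degree are nilpotent, so smooth functions of them are defined by a finite Taylor series. A symmetric tensor and the curvature are written as
\be
u=u_{AB}\,\dd x^A\otimes\dd x^B,\qquad
R=\tfrac14R_{ABCD}\,\dd x^A\wedge\dd x^B\otimes\dd x^C\wedge\dd x^D .
\ee
Let $B_g(\omega)$ be the coefficient of $g^D/D!$ in the top degree part of $\omega$, and define the tensor $\langle\omega\rangle$ by $u_{AB}\langle\omega\rangle^{AB}=B_g(u\,\omega\,e^g)$. Since $B_g(e^{g+u})=\det(1+g^{-1}u)$, this is contraction with a Kronecker symbol,
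\be
\langle u_1\cdots u_k\rangle^A{}_B=\delta^{AA_1\ldots A_k}_{BB_1\ldots B_k}
(u_1)^{B_1}{}_{A_1}\cdots(u_k)^{B_k}{}_{A_k},
\ee
and therefore
\be
G_{(p)}=-2^{p-1}p!\,\langle[e^R]_{2p}\rangle .\label{Gexp}
\ee

Consider a brane of codimension $n$ and dimension $d=D-n$, with induced metric $h$ and intrinsic curvature $\hat R$. All our matching conditions will say that its energy-momentum tensor is
\be
S_n^{\mu\nu}[Z]=-(2\pi)^{n/2}\sum_p2^{p-1}p!\,\alpha_p
\big\langle[e^{\hat R}Z]_{2p-n}\big\rangle^{\mu\nu},\label{S}
\ee
where the brackets are computed with $h$ and $Z$ is a double form on the brane. For $n=0$ and $Z=1$ this is the bulk equation. The problem is to prove that the limit has this form and to find $Z$. We first study the curvature inside a core. We then treat an isolated brane, and finally a general intersection.

\subsection{The Lovelock tensor inside a thick brane}

Take coordinates $(x^\mu,y^a)$, $a=1,\ldots,n$, in which the slices of constant $y$ have a Lorentzian metric $h_{\mu\nu}=g_{\mu\nu}$, with curvature $\hat R$. The vectors $e_a=\partial_a-h^{\mu\nu}g_{\nu a}\partial_\mu$ are normal to the slices. The transverse metric and the extrinsic curvature are
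\be
\gamma_{ab}=g(e_a,e_b),\qquad
K_{a\mu\nu}=g(\nabla_\mu\partial_\nu,e_a)=\gamma_{ab}\Gamma^b_{\mu\nu}.\label{gK}
\ee
At fixed $x$ we regard $K=K_a\dd y^a$ as a one-form on the transverse space, with values in the algebra of double forms along the brane.

We call a family of metrics \emph{tame along $x$ at the scale $w\le1$} if $g^{-1}$ and $h^{-1}$ are uniformly bounded and
\be
|\partial_x^i\partial_y^j\,g_{AB}|\le C_{ij}w^{-j},\qquad
|\partial_x^i\partial_y^j\,\Gamma^A_{B\mu}|\le C_{ij}w^{-j}\label{tame}
\ee
for all $i,j\ge0$, with constants independent of $w$. Across a core of width $w$, both $\gamma$ and $K$ may then change by amounts of order one, with any shape.

The second bound excludes the ambiguity of \cite{GT}, and it cannot simply be dropped. For instance, take $n=2$ and $\dd s^2=e^{2\psi(y/w)}\eta_{\mu\nu}\dd x^\mu\dd x^\nu+\dd y^2$, with $\psi$ of compact support. The first bound holds and the exterior is Minkowski space. Nevertheless
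\[
\int\dd^2y\sqrt{|g|}\,G_{(1)}^{ab}
=d(d-1)\int\dd^2y\,e^{d\psi}\big(\partial_a\psi\,\partial_b\psi-\tfrac12\delta_{ab}|\partial\psi|^2\big),
\]
which is independent of $w$ and in general not zero.

Let us estimate the curvature of a tame metric. Every Christoffel symbol is $O(w^{-1})$, and those with a lower Greek index are $O(1)$. The coordinate formula for the Riemann tensor then gives
\be
R^A{}_{BC\mu}=O(w^{-1}),\qquad R^A{}_{B\mu\nu}=O(1).\label{est1}
\ee
Next, $g^{ab}=\gamma^{ab}$, so $\nabla g=0$ implies
\be
\partial_c\gamma^{ab}+\Gamma^a_{ce}\gamma^{eb}+\Gamma^b_{ce}\gamma^{ae}
=-\Gamma^a_{c\mu}g^{\mu b}-\Gamma^b_{c\mu}g^{a\mu}.
\ee
The right hand side is $O(1)$ and its $y$ derivatives are $O(w^{-1})$. Solving for the symmetric symbols $\Gamma^a_{bc}$ in the usual way we get
\be
\Gamma^a_{bc}=\Gamma^a_{bc}(\gamma)+O(1),\label{Gam}
\ee
where the derivatives of the remainder are $O(w^{-1})$. It follows that
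\be
R^a{}_{bce}=R^a{}_{bce}(\gamma)+O(w^{-1}),\qquad
R^b{}_{\nu a\mu}=\nabla_aK^b_{\mu\nu}+O(1),\label{est2}
\ee
where from now on $\nabla$ is the connection of $\gamma$. By (\ref{est1}), these estimates also hold in the frame $(\partial_\mu,e_a)$. The pair symmetry of the Riemann tensor then shows that
\be
\nabla_aK_b-\nabla_bK_a=O(1).\label{closed}
\ee
The purely tangential components are given exactly by the Gauss equation. We collect the leading terms in
\be
R_0=\hat R+W,\qquad
W=R(\gamma)+\nabla K-\tfrac12\gamma^{ab}K_aK_b ,
\ee
with $\nabla K=\nabla_aK_b\,\dd y^a\otimes\dd y^b$.

Now expand $B_g(u\,[e^R]_{2p}\,e^g)$ in the coframe dual to $(\partial_\mu,e_a)$, with $u$ bounded, and replace every $\dd y^a$ by $w^{1/2}\dd y^a$. This multiplies the result by $w^n$. After the replacement all the factors are bounded. By (\ref{est1}) and (\ref{est2}), $R$ differs from $R_0$ by $O(w^{1/2})$. Likewise $g$ and $u$ differ from their tangential parts by $O(w^{1/2})$. The $n$ transverse directions must then be supplied by $e^W$, and (\ref{Gexp}) becomes
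\be
\sqrt{|g|}\,u_{AB}\G^{AB}\,\dd^ny
=\sqrt{|h|}\,u_{\mu\nu}S_n^{\mu\nu}[E]+O(w^{1/2-n})\,\dd^ny,\label{local}
\ee
where
\be
E(\gamma,K)=(2\pi)^{-n/2}B_\gamma(e^W)\sqrt\gamma\,\dd^ny=O(w^{-n})\,\dd^ny .\label{E}
\ee
Here $B_\gamma$ acts only on the transverse factors. Notice that $E$ is unchanged by a constant rescaling $(\gamma,K)\to(s^2\gamma,sK)$, $s>0$.

The form $E$ is that of Mathai and Quillen \cite{MQ}. We need two of its standard properties, and we recall their proofs because our $K$ is not real valued. Let $\mathcal D$ be the exterior covariant derivative on the first factor of a transverse double form, and let $\iota$ be the contraction of the second factor with $K^a$. Then $\mathcal DR(\gamma)=0$, $\mathcal D\nabla K=-\iota R(\gamma)$ and $\frac12\mathcal D(K^aK_a)=\iota\nabla K$. Hence $\mathcal D+\iota$ annihilates $W$, and so $e^W$. For any one-form $\theta$ this gives
\be
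(\mathcal D-\iota)\big[(1\otimes\theta)e^W\big]=(\nabla\theta-\theta_aK^a)\,e^W .
\ee
The right hand side is the variation of $e^W$ under $\delta K=\theta$. The image of $\iota$ has no part of degree $n$ in the second factor. We conclude that
\be
\frac{\dd}{\dd t}E(\gamma,K+t\theta)=\dd J,\label{trans}
\ee
where the $(n-1)$-form $J$ is the coefficient of the volume form in the second factor of $(2\pi)^{-n/2}(1\otimes\theta)e^W$, evaluated at $K+t\theta$.

For the second property let $K$ be nilpotent. Let $\theta$ be real, with only non-degenerate interior zeros in a compact region $X$. For large $t$, $E(\gamma,K+t\theta)$ is exponentially small away from the zeros. Near a zero we use the orthonormal components of $\xi=t\theta$ as coordinates. Only the term $(t\nabla\theta)^n$ survives, and it gives $\pm(2\pi)^{-n/2}\int\dd^n\xi\,e^{-(\xi+K)^2/2}=\pm1$. Thus
\be
\lim_{t\to\infty}\int_XE(\gamma,K+t\theta)=\sum_{\theta=0}\mathrm{sign}\det\nabla\theta .\label{loc}
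\ee

\subsection{Isolated conical branes}

The simplest application is to a single brane $\Sigma$ whose transverse space is a cone over a closed $(n-1)$-manifold $L$, with coordinates $\omega^I$. Outside the brane we take
\be
\dd s^2=h_{\mu\nu}\dd x^\mu\dd x^\nu+\dd r^2
+r^2q_{IJ}(\dd\omega^I+A^I_\mu\dd x^\mu)(\dd\omega^J+A^J_\nu\dd x^\nu).\label{cone}
\ee
The coefficients depend on $(x,r,\omega)$ and are smooth up to $r=0$, $q$ is positive definite, and
\be
h_{\mu\nu}=h_{\mu\nu}(x)-2r\,\kappa_{\mu\nu}(x,\omega)+O(r^2).
\ee
We thicken the brane by replacing the region $r\le\ep$ with $\Sigma\times X$, where $X$ is any compact manifold with boundary $L$. The metric there is
\be
\dd s^2=\big(h_{\mu\nu}(x)+\ep\,k_{\mu\nu}\big)\dd x^\mu\dd x^\nu
+\ep^2\big(m_{ab}\dd Y^a\dd Y^b+2a_{\mu b}\dd x^\mu\dd Y^b\big).
\ee
The functions $k$, $m$ and $a$ of $(x,Y,\ep)$ are arbitrary apart from two conditions. They are bounded with all their $(x,Y)$ derivatives, with $m$ uniformly positive. They also reproduce (\ref{cone}) on a collar of $L$ with coordinates $\omega$ and $\rho=r/\ep\in[\frac12,1]$.

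In the core we use the coordinates $y=\ep Y$ and set $w=\ep$. Around an exterior point at radius $w$ we use $y=(r,w\omega)$. In both cases $g_{\mu\nu}-h_{\mu\nu}(x)$ and $g_{\mu a}$ are $O(w)$ and each $y$ derivative costs a factor $w^{-1}$, so the metric is tame. Let $u$ be a test tensor of compact support with bounded components in these coordinates. We take it independent of $\ep$ for $r>\ep$, with $u_{\mu\nu}$ tending uniformly in the core to a continuous function of $x$.

In the exterior, the pair $(\gamma,K)$ rescaled by $w$ equals
\be
\gamma=\dd\rho^2+\rho^2q,\qquad K=\dd(\rho\kappa),\label{conedata}
\ee
up to $O(w)$, where now $\rho=r/w$ and $q$ is evaluated at $r=0$. For (\ref{conedata}), both $R(\gamma)$ and $\nabla K$ vanish when contracted with $\partial_\rho$, so $E=0$. By (\ref{local}), the exterior Lovelock tensor is $O(r^{1/2-n})$ and hence integrable.

In the core the error in (\ref{local}) integrates to $O(\ep^{1/2})$. By the Arzel\`a--Ascoli theorem, any sequence $\ep\to0$ has a subsequence along which, at a given $x$, the rescaled $(\gamma,K)$ converges smoothly on $X$. The limit equals (\ref{conedata}) on the collar. Choose a real $\theta$ with non-degenerate zeros that equals $\dd\rho$ on the collar. By the Poincar\'e--Hopf theorem the limit (\ref{loc}) is the Euler number $\chi(X)$. At $\rho=1$, the part of $W$ along $L$ for the one-form $K+t\theta$ is
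\be
R(q)-\tfrac12q^2+\nabla\nabla\kappa+(\kappa+t)q-\tfrac12(\kappa+t)^2-\tfrac12|\nabla\kappa|^2 ,
\ee
with derivatives taken on $(L,q)$. Three of these terms combine into $-\frac12(t+\kappa-q)^2$. Define
\be
\varphi(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}},\qquad Q(s)=\int_s^\infty\varphi .
\ee
Integrating (\ref{trans}) over $X$ and over $0<t<\infty$, we find that $\int_XE$ equals
\be
Z=\chi(X)-(2\pi)^{\frac{1-n}{2}}\int_L\dd^{n-1}\omega\sqrt q\;
B_q\Big(Q(\kappa-q)\,e^{R(q)+\nabla\nabla\kappa-\frac12|\nabla\kappa|^2}\Big).\label{Ziso}
\ee
This does not depend on the subsequence. By dominated convergence in $x$,
\be
\lim_{\ep\to0}\int\!\sqrt{|g|}\,u_{AB}\G^{AB}
=\int_{r>0}\!\sqrt{|g|}\,u_{AB}\G^{AB}+\int_\Sigma\!\sqrt{|h|}\,u_{\mu\nu}S_n^{\mu\nu}[Z].
\ee
So the core enters the matching condition only through its Euler number.

For a disk with cone angle $2\pi\beta$ and axially symmetric $\kappa$ we get $Z=1-\beta e^{-\kappa^2/2}$. This gives the induced Einstein term and the term quadratic in $\kappa$ of \cite{Bostock}. For $L=S^{n-1}/\Gamma$ and $\kappa=0$, the second term in (\ref{Ziso}) is $1/|\Gamma|$ times its value in flat space. Then $Z=\chi(X)-1/|\Gamma|$, which for $n=4$ is the result of \cite{Zegers}.

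\subsection{General intersections}

We now turn to spacetimes made of smooth cells glued along their faces. The problem is local, so we work near a point of an intersection $\Sigma$, with coordinates $(x,y)\in\RR^d\times\RR^n$ and $\Sigma=\{y=0\}$.

Let $\F$ be a complete simplicial fan in $\RR^n$, that is, a finite decomposition into simplicial cones that meet along common faces. Call $v_i$ the generators of its rays. We identify a cone $\sigma$ with its set of rays, which has $|\sigma|$ elements. Every $y$ is uniquely written as $\sum_i\lambda_i(y)v_i$, with $\lambda_i\ge0$ supported on one cone.

The metric $g$ is smooth and Lorentzian on each closed cell $\RR^d\times\sigma$ with $|\sigma|=n$. Neighbouring cells induce the same metric on their common face, and the $x$ directions span a Lorentzian subspace. Nothing else is assumed. In particular the normal components of $g$ may jump, which is what allows for deficit angles. Each face $\Sigma_\sigma=\RR^d\times\sigma$ is a possible brane of codimension $n-|\sigma|$. Other polyhedral cells can be subdivided, and a regular cone such as those of \cite{NS} is included by cutting it into narrow sectors.

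The intersection $\Sigma$ is the boundary of each face $\Sigma_i$. Let $\hat v_i$ be its unit normal inside $\Sigma_i$, pointing into $\Sigma_i$. Define
\be
K_{i\,\mu\nu}=g(\nabla_\mu\partial_\nu,\hat v_i),\qquad c_{ij}=g(\hat v_i,\hat v_j),
\ee
where $K_i$ is computed with the induced metric of $\Sigma_i$, and $c_{ij}$ is defined when $\{i,j\}\in\F$. For each cone $\sigma$ let $(\xi_i)_{i\in\sigma}$ be Gaussian variables with zero mean and covariance $c_{ij}$, and put
\be
Z=\sum_{\sigma\in\F}(-1)^{|\sigma|}\Prob\big(\xi_i>K_i\ \text{for all}\ i\in\sigma\big).\label{Z}
\ee
The empty cone contributes 1. The probabilities are smooth functions of real thresholds, and the double forms $K_i$ are substituted in their Taylor series. Near an interior point of any other face $\Sigma_\sigma$ the spacetime has the same description, with the quotient fan $\F/\sigma$ in $\RR^n/\mathrm{span}\,\sigma$. We call $Z^\sigma$ the corresponding expression (\ref{Z}).

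Next we say what a thick version of this network is. In the region
\be
U_\sigma=\{\lambda_i>\ep\ \text{for all}\ i\in\sigma\}
\ee
all the branes present extend along the directions of $\Sigma_\sigma$. A \emph{thickening} is a family of smooth Lorentzian metrics $g_\ep$ such that, for every $\sigma\in\F$ and uniformly on $U_\sigma$:
\begin{itemize}
\item[(i)] $g_\ep$ is tame at the scale $\ep$ along the directions of $\Sigma_\sigma$;
\item[(ii)] the components of $g_\ep-g$ with both indices along these directions tend to zero, together with their first and second derivatives along these directions.
\end{itemize}
The transverse components inside the cores need not converge.

Thickenings always exist near $\Sigma$. Let $A^\mu_i(x)=h^{\mu\nu}g(\partial_\nu,v_i)|_{y=0}$. Using $x^\mu+\sum_i\lambda_i(y)A_i^\mu$ as new coordinates preserves the form of the cells and sets $g_{\mu a}=0$ on $\Sigma$. Near $\Sigma$, averages of $g$ are then uniformly Lorentzian. Take $g_\ep=\zeta_\ep*g$, the convolution in $y$ with a non-negative mollifier whose radius is a small multiple of $\ep$. On $U_\sigma$, derivatives along $\Sigma_\sigma$ act on $g$ cell by cell, and any other derivative costs a factor $\ep^{-1}$. This gives (ii) and the first bound in (\ref{tame}). For $\mu$ along $\Sigma_\sigma$ we have
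\be
2\Gamma_{A,B\mu}=\partial_\mu g_{AB}+(\partial_Bg_{A\mu}-\partial_Ag_{B\mu}).
\ee
The bracket is the exterior derivative of the one-form $g_{\mu A}\dd x^A$. This form has the same pullback to each codimension 1 face from both sides, so the bracket contains no delta function. The second bound follows. Many other thickenings are obtained by adding $f_{ab}(x,y/\ep)$ to the transverse components and $\ep f_{A\mu}(x,y/\ep)$ to the rest, with $f$ of compact support in $y/\ep$ and $\gamma$ kept uniformly positive.

Our main result is the following. \emph{For every thickening and every continuous symmetric tensor $u_{AB}$ of compact support,}
\be
\lim_{\ep\to0}\int\sqrt{|g_\ep|}\,u_{AB}\,\G^{AB}(g_\ep)
=\sum_{\sigma\in\F}\int_{\Sigma_\sigma}\sqrt{|h|}\,u_{\mu\nu}\,S^{\mu\nu}_{n-|\sigma|}[Z^\sigma],\label{main}
\ee
\emph{where in each term $h$ and the Greek indices refer to $\Sigma_\sigma$.} We prove it in two steps.

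\paragraph{Reduction to a transverse integral.}
Spacetime is the disjoint union of the regions
\be
V_\sigma=\{\lambda_i>\ep\ \text{for}\ i\in\sigma,\quad \lambda_j\le\ep\ \text{for}\ j\notin\sigma\}\subset U_\sigma .
\ee
Fix $\sigma$. For the rest of the proof we rename $x$ the linear coordinates along $\Sigma_\sigma$, $y=\ep Y$ those on the quotient, $n$ the codimension and $\F$ the quotient fan.

At fixed $x$, the section of $V_\sigma$ is contained in the compact polyhedron $N=\{Y:\lambda_j(Y)\le1\ \text{for all}\ j\}$. For small $\ep$ it is all of $N$ if $x$ is interior to $\Sigma_\sigma$, and it is empty if $x$ lies outside $\Sigma_\sigma$. By (\ref{local}) and (\ref{E}), the integral over this section is bounded uniformly in $x$ and $\ep$, and the error term contributes $O(\ep^{1/2})$. By (ii), $h$ and $\hat R$ tend to their values on the thin brane. By dominated convergence it is therefore enough to show that $\int_NE\to Z$ at each interior point $x$.

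By (i), the fields $\gamma_{ab}(x,\ep Y)$ and $K_a(x,\ep Y)$ are bounded on compact sets with all their $Y$ derivatives. Any sequence $\ep\to0$ has a subsequence along which they converge smoothly to a pair $(\gamma,K)$ on $\RR^n$. We claim that, with $M=1$,
\be
\begin{gathered}
\nabla v_i=0,\quad\nabla_{v_i}K=0,\quad K(\hat v_i)=K_i\qquad\text{where }\lambda_i>M,\\
\gamma(\hat v_i,\hat v_j)=c_{ij}\qquad\text{where }\lambda_i,\lambda_j>M.
\end{gathered}\label{profile}
\ee
Here $v_i$ is regarded as a constant vector field and $\hat v_i=v_i/|v_i|_\gamma$.

Indeed, a point with $\lambda_i(Y)>1$ lies in $U_{\sigma\cup i}$ for small $\ep$. There $v_i$ is one of the tame directions, so $\Gamma^a_{bc}v_i^c=O(1)$. By (\ref{Gam}), $\nabla v_i=O(\ep)$ in the coordinates $Y$. By (\ref{gK}) and the Koszul formula, $\gamma(v_i,v_j)$ and $K(v_i)$ involve only the components and derivatives controlled by (ii), on $U_{\sigma\cup i\cup j}$ and $U_{\sigma\cup i}$ respectively. So they tend to their thin values. Finally, (\ref{closed}) gives $\dd K=0$ in the limit, and hence $\nabla_{v_i}K=\dd(K(v_i))=0$.

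\paragraph{Evaluation of the integral.}
Call a \emph{profile} any smooth pair $(\gamma,K)$ that satisfies (\ref{profile}) for some $M$ and some constants $c_{ij}$ and $K_i$. We now allow $K$ to have a real part. We show by induction on $n$ that every profile obeys
\be
\int_{\RR^n}E(\gamma,K)=Z .\label{claim}
\ee
Where $\lambda_i>M$, both $R(\gamma)$ and $\nabla K$ vanish when contracted with $v_i$, so $E=0$. Thus $E$ is supported in $MN$, and (\ref{claim}) will complete the proof of (\ref{main}). For $n=0$ both sides are 1.

On $\{\lambda_i>M\}$ the fields are invariant under translation along $v_i$, and every line parallel to $v_i$ meets this region in a half-line. So the fields split as
\be
\gamma=\dd z^2+\gamma',\qquad K=K_i\,\dd z+K',
\ee
where $\dd z=\gamma(\hat v_i,\cdot)$ and $(\gamma',K')$ is pulled back from $\RR^n/v_i$. This pair is a profile for $\F/i$. With $s_{ij}=(1-c_{ij}^2)^{1/2}$, its constants are
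\be
K'_j=\frac{K_j-c_{ij}K_i}{s_{ij}},\qquad
c'_{jk}=\frac{c_{jk}-c_{ij}c_{ik}}{s_{ij}s_{ik}} .\label{cond}
\ee
Let $Z^i$ be the expression (\ref{Z}) built from them.

At fixed $\gamma$, the one-forms $K$ that give a profile form a vector space. Vary $K$ by an element $\theta$ of this space, and integrate (\ref{trans}) over $M'N$ with $M'$ large. The boundary consists of the pieces $\lambda_i=M'$. On each piece $v_i$ points outwards, and projection along $v_i$ maps the piece one to one onto the corresponding polyhedron of $\F/i$. On it only $\theta$ can supply the direction $\dd z$ in the second factor, so $J=\theta(\hat v_i)\,\varphi(K_i)\,E(\gamma',K')$. The induction hypothesis gives
\be
\delta\int E=\sum_i\delta K_i\;\varphi(K_i)\,Z^i .
\ee
On the other hand, the derivative of a probability in (\ref{Z}) with respect to $K_i$, $i\in\sigma$, is $-\varphi(K_i)$ times the probability of the remaining inequalities conditioned on $\xi_i=K_i$. Under this condition $\xi_j=c_{ij}K_i+s_{ij}\xi'_j$, where $\xi'$ has zero mean and covariance $c'$. Hence
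\be
\frac{\partial Z}{\partial K_i}=\varphi(K_i)\,Z^i ,\label{rec}
\ee
and $\int E-Z$ does not depend on $K$.

It remains to evaluate this difference for one convenient $K$. Let $\lambda=\sum_i\lambda_i$, and let $f=\zeta*\lambda$ be a smoothing of it. Since $\lambda$ is Lipschitz and homogeneous of degree one, $Y^a\partial_af=\lambda+O(1)$, which is positive outside some ball. Take a cutoff $0\le\eta\le1$ of compact support, equal to 1 on that ball, and set
\be
\theta=\eta\,\delta_{ab}Y^a\dd Y^b+(1-\eta)\,\dd f .
\ee
For large $\lambda_i$ this form is closed and $\theta(v_i)=1$, so $(\gamma,t\theta)$ is a profile. Since $\theta_aY^a>0$ for $Y\ne0$, its only zero is the origin, which has index $+1$. As $t\to\infty$, $\int E\to1$ by (\ref{loc}). In the same limit all the thresholds in (\ref{Z}) tend to $+\infty$, so $Z\to1$ as well. The difference vanishes, and this proves (\ref{claim}) and (\ref{main}).

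\subsection{Structure of the matching conditions}

Each term of $E$ contains a number of factors $\nabla K$ with the parity of $n$. By (\ref{claim}), $Z(-K)=(-1)^nZ(K)$. From (\ref{S}), the order $p$ term contributes only up to codimension $2p$.

The constant $Z_0$ is an alternating sum of exterior solid angles, the generalised deficit angle of \cite{CMS}. All the other coefficients follow from (\ref{rec}) and the constants $Z_0^\sigma$ of the adjacent branes. For instance,
\be
Z_1=\frac{1}{\sqrt{2\pi}}\sum_iZ_0^iK_i,\qquad
Z_2=\frac1{4\pi}\sum_{(i,j)}Z_0^{ij}\,\frac{K_i(K_j-c_{ij}K_i)}{s_{ij}},
\ee
where the second sum is over ordered pairs that span a cone.

On a 3-brane $\langle\omega\rangle$ vanishes beyond degree 3. The complete matching condition in codimension $n=2m$ is therefore
\be
S=(4\pi)^mm!\Big\{-\tfrac12\alpha_mZ_0\,h
+(m+1)\alpha_{m+1}\big(Z_0\,\hat G_{(1)}-\langle Z_2\rangle\big)\Big\},\label{even}
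\ee
where $\hat G_{(1)}$ is the Einstein tensor of the brane. In codimension $n=2m-1$ it is
\be
S=-(2\pi)^{n/2}2^{m-1}m!\Big\{\alpha_m\langle Z_1\rangle
+2(m+1)\alpha_{m+1}\langle Z_1\hat R+Z_3\rangle\Big\}.
\ee

Let us specialise to the orthogonal intersections of \cite{NS}. If $\F$ is a product of fans and $c_{ij}=0$ between different factors, the Gaussian variables of different factors are independent and $Z$ factorises. A codimension 1 brane has two rays, and gives $1-Q(K^+)-Q(K^-)$. A cone with no extrinsic curvature, cut into sectors of angles $\vartheta_1,\ldots,\vartheta_l$ that add up to $2\pi\beta$, gives $1-l/2+\sum_j(\pi-\vartheta_j)/2\pi=1-\beta$. For $m_1$ branes of codimension 1 and $m_2$ of codimension 2 we obtain
\be
Z=\prod_{j=1}^{m_2}(1-\beta_j)\;\prod_{i=1}^{m_1}\frac12
\Big(\erf\frac{K_i^+}{\sqrt2}+\erf\frac{K_i^-}{\sqrt2}\Big).\label{product}
\ee
This is the general mixed case, for which no formula was given in \cite{NS}.

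As a check, two $Z_2$ symmetric walls in Gauss-Bonnet gravity give $S=-16\alpha_2\langle K_1K_2\rangle$. With $K_i=-\frac12\partial_ih$ this is the expression of \cite{NS}. A wall and a cone give $S=-16\pi\alpha_2(1-\beta)\langle K\rangle$, which reproduces the codimension 3 tension of their 7D model.\footnote{Their $\delta(r)/L$ is $2\pi$ times the two-dimensional delta function. Their general expression for a wall and a cone lacks a factor of 4 that is present in their 7D model.}

Finally, suppose that there are no true codimension 1 branes, so that the extrinsic curvature of every codimension 1 face is the same on both sides. In each cell, the $(\mu\nu)$ component of the second fundamental form of $\Sigma$ is a transverse vector. Its components along a face are intrinsic to that face, and its normal component is continuous by assumption. It is therefore a parallel vector field on the regular part of the flat transverse cone. If the holonomy of this cone leaves no non-zero vector fixed, all the $K_i$ vanish. There is then no source for odd $n$, while for $n=2m$
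\be
S=(4\pi)^mZ_0\sum_{p\ge m}\frac{p!}{(p-m)!}\,\alpha_p\,\hat G_{(p-m)} .
\ee
The induced Lovelock equations found in \cite{NS} thus hold at any angles, which enter only through $Z_0$.

\section{Explicit examples}

We now use the matching conditions to construct global solutions. The models of \cite{NS} need anisotropic stresses in the bulk and on the higher dimensional branes. Ours need only a cosmological constant and brane tensions. They extend the $AdS$ junctions of \cite{ADDK,GW2} by allowing for deficit angles.

\subsection{A model in any dimension}

Let $D=4+n$ with $n\ge2$. Take vectors $v_0,\ldots,v_n$ that span $\RR^n$ and add up to zero, and let the cones of $\F$ be all their proper subsets. On each cone let $\gamma$ be the flat metric with $\gamma(v_i,v_i)=1$ and $\gamma(v_i,v_j)=c$ for $i\neq j$, where $-1/n\le c<1$. For $b>0$ consider
\be
\dd s^2=\frac{\eta_{\mu\nu}\dd x^\mu\dd x^\nu+\gamma_{ab}\dd y^a\dd y^b}{\big(1+b\sum_i\lambda_i(y)\big)^2}.\label{model}
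\ee
There is a flat 3-brane at $y=0$.

A metric of the form $f^{-2}\times$(flat), with $f$ affine, has constant curvature $-|\dd f|^2$. A plane in it has extrinsic curvature $\dd f(\hat v)\,h$ along a flat unit normal $\hat v$. On a face with $s$ rays, of codimension $k=n-s$, we therefore have $\hat R=-\frac12a_s^2h^2$, $K_j=b_sh$ and $c_{jl}=c_s$, with
\be
a_s^2=\frac{s\,b^2}{1+(s-1)c},\qquad
b_s=\sqrt{a_{s+1}^2-a_s^2},\qquad c_s=\frac{c}{1+sc}.
\ee
The cells are pieces of $AdS_D$ of radius $\ell=1/a_n$. Three of them meet at each codimension 2 brane, with total angle $3\arccos c_{n-2}$. This is less than $2\pi$ precisely when $c>-1/n$.

The quotient fan of a face with $k\ge1$ is of the same type, with $k+1$ rays. Since $c_s\ge-1/k$, there are $k+1$ standard Gaussian variables with mutual correlation $c_s$. Inclusion--exclusion turns (\ref{Z}) into $F_k(b_sh)$, where
\be
F_k(z)=\Prob(\text{all}\ \xi_j<z)+(-1)^k\Prob(\text{all}\ \xi_j>z).
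\ee
We also set $F_0=1$. Using $\langle h^j\rangle=h\,(d-1)!/(d-1-j)!$, we find that every brane has $S_{\mu\nu}=-\tau_kh_{\mu\nu}$, with the constant tension
\be
\tau_k=(2\pi)^{k/2}\sum_p2^{p-1}p!\,\alpha_p\frac{(D-k-1)!}{(D-2p-1)!}\;
[z^{2p-k}]\Big(e^{-a_s^2z^2/2}F_k(b_sz)\Big).\label{tension}
\ee
Here $[z^j]$ extracts a Taylor coefficient. The bulk vacuum equation is $\tau_0=0$, that is,
\be
\sum_p\frac{\alpha_p\,(-\ell^{-2})^p}{(D-2p-1)!}=0,
\ee
and it fixes $\alpha_0$. With these values, (\ref{model}) solves the field equations in the bulk and on all the branes.

For $c=-1/n$ there are no deficit angles, and $F_n(bz)$ is the Gaussian measure of $z\Delta$, where $\Delta$ is a regular simplex of inradius $b$. Then
\be
\tau_n=2^{n-1}\sum_{p\ge n}(-1)^{p-n}\alpha_p\frac{p!}{(p-n)!}\frac{(D-n-1)!}{(D-2p-1)!}
\int_\Delta\dd^n\xi\,|\xi|^{2(p-n)} .
\ee
This agrees with Proposition 3.2 of \cite{GW2}, which was derived from an action principle. For $n\ge4$ the sum is empty and the 3-brane has no tension.

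For $c>-1/n$ the situation is different. The Gaussian distributions are non-degenerate, so $F_k(0)>0$ for even $k$. For odd $k$, Eq.~(\ref{rec}) gives $F_k'(0)=(k+1)F_{k-1}(0)/\sqrt{2\pi}>0$. The term $p=\lceil k/2\rceil$ in (\ref{tension}) is thus a positive multiple of $\alpha_p$, and the others are smaller by powers of $b^2$. Hence, if $\alpha_1,\ldots,\alpha_{\lceil n/2\rceil}$ are positive and $\ell$ is large enough, \emph{the branes of all codimensions $1,\ldots,n$ have strictly positive tension}. As in other warped models, these tensions have to be tuned to keep the 3-brane flat.

\subsection{A 10D model}

For $c=0$ everything is elementary. The cells are orthants, the cone angles are $3\pi/2$, and
\be
F_k(z)=\big(1-Q(z)\big)^{k+1}+(-1)^kQ(z)^{k+1}.
\ee
In ten dimensions seven cells meet at the 3-brane, and $\ell^{-2}=6b^2$. We have
\be
F_6(z)=\frac1{64}+\frac{21}{32\pi}z^2+O(z^4),
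\ee
so the tension of the 3-brane is
\be
\tau_6=3\pi^3\alpha_3+\frac{1008\,\pi^2\alpha_4}{\ell^2}.
\ee
By (\ref{even}), the Einstein tensor enters its matching condition with the coefficient $24\pi^3\alpha_4$. This junction has deficit angles and extrinsic curvature, and it is not a product of walls and cones. It lies outside the scope of both \cite{NS} and \cite{GW1,GW2}.

\section{Conclusions}

We have shown that, for tame cores, the Lovelock tensor has a unique thin limit at a general timelike intersection of branes, even in the presence of deficit angles. The limit is a sum of delta functions on the branes, with no transverse components. On each brane it is given by (\ref{S}) and (\ref{Z}), and it depends only on the induced metric, the extrinsic curvatures and the angles. For an isolated cone it is given by (\ref{S}) and (\ref{Ziso}), and the core contributes only its Euler number. This justifies the products of deltas in \cite{NS} and extends them to general angles and extrinsic curvatures. It also leads to solutions with a 3-brane of any codimension that are supported by positive tensions alone.

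The limit theorems are statements about metrics, so they apply to any family of thick solutions that obeys our bounds, whatever the matter content. We have not shown that a given field theory has solutions of this type. Our cores have a finite extent, and tails outside them would need further estimates. Null and spacelike junctions are not covered, and we have not studied the stability of the solutions of section 3.

\end{document}
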